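\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\bf\Large The modulus of continuity of the leafwise Poincar\'e\\[2mm]
metric of a singular holomorphic foliation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} Dinh, Nguy\^en and Sibony estimated the modulus of continuity of the leafwise Poincar\'e metric of a Brody hyperbolic foliation with linearizable singularities. We solve this problem for arbitrary singularities in every dimension. The modulus is $(\log\log(1/\delta))^{-2}$, and it cannot be improved. For non--degenerate singularities we show that the critical exponent of the logarithmic modulus is $2$.
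\end{minipage}
\end{center}

\section{Introduction}

Candel \cite{Can93} proved that the Poincar\'e metrics of the leaves of a compact lamination by hyperbolic Riemann surfaces fit together continuously. Our aim is to find the modulus of continuity for holomorphic foliations with arbitrary singularities.

Let $M$ be a compact connected complex manifold with a Hermitian metric $\|\cdot\|$ and distance $d$. A singular holomorphic foliation by curves $\F$ is given by a holomorphic line bundle $T$ and a holomorphic bundle map $X:T\to TM$, $X\not\equiv0$. We assume that its singular set $E=\{X=0\}$ is not empty. The leaf $L_x$ through $x\in M\setminus E$ is the maximal integral curve in $M\setminus E$. If it is hyperbolic, we choose a universal covering $\phi_x:\D\to L_x$ from the unit disk with $\phi_x(0)=x$ and put
$$\eta(x):=\tfrac12\|\phi_x'(0)\| .$$
The Poincar\'e metric of the leaves, with curvature $-1$, is then $\|\cdot\|/\eta$. We write
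$$\log^*\delta:=\log(e+1/\delta),\qquad \mathcal L(\delta):=\log\log(e^e+1/\delta).$$

\begin{theorem}\label{thm:isolated}
Suppose that $E$ is finite and that all leaves of $\F$ are hyperbolic. Put $\eta=0$ on $E$. Then there are constants $C,\beta>0$ such that for all $x,y\in M$
$$|\eta(x)-\eta(y)|\le\frac{C}{\mathcal L(d(x,y))^2}\qquad\text{and}\qquad \eta(x)\le C\,d(x,E)^\beta .$$
\end{theorem}

Let us compare this with earlier work. Continuity of $\eta$, without a rate, was established under various hypotheses by Verjovsky \cite{Ver87}, Candel and G\'omez--Mont \cite{CG95}, Lins Neto \cite{Lin00}, Lins Neto and Canille Martins \cite{LM04}, and Forn\ae ss and Sibony \cite{FS08}. See also Brunella \cite{Bru03} for K\"ahler surfaces, and Gehlawat and Verma \cite{GV23} for continuity at the points of $E$.

The quantitative theory is due to Dinh, Nguy\^en and Sibony \cite{DNS14}. They call $\F$ \emph{Brody hyperbolic} if all leaves are hyperbolic and $\eta$ is bounded. For such a foliation with only linearizable singularities they showed that
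\begin{equation}\label{eq:dns}
|\eta(x)-\eta(y)|\le C\left(\frac{\max\{\log^*d(x,E),\log^*d(y,E)\}}{\log^*d(x,y)}\right)^{\alpha}
\end{equation}
for some $\alpha\in(0,1)$. Bacher \cite{Bac23} extended this estimate to \emph{non--degenerate} singularities, at which the linear part of a local generating vector field is invertible. The regularity of $\eta$ for general singularities is posed as a problem in the surveys of Nguy\^en \cite{Ngu18,Ngu21}, and we know of no earlier modulus of continuity in that generality. Theorem \ref{thm:isolated} settles the case of isolated singularities.

Singular sets of positive dimension can be treated as well. Fix a smooth Hermitian metric $|\cdot|$ on $T$, let $|X|$ be the operator norm of $X$, and set
$$r:=\eta/|X|\quad\text{on } M\setminus E,\qquad r:=+\infty\quad\text{on }E .$$
Thus $1/r$ is the density of the Poincar\'e metric, regarded as a metric on $T$.

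\begin{theorem}\label{thm:general}
Let $\F$ be Brody hyperbolic, with an arbitrary singular set. Then there is a constant $C$ such that
\begin{itemize}
\item[(a)] $\displaystyle|\eta(x)-\eta(y)|\le C\left(\frac{\max\{\log^*d(x,E),\log^*d(y,E)\}}{\mathcal L(d(x,y))}\right)^{2}$ for $x,y\in M\setminus E$;
\item[(b)] $\displaystyle\left|\frac1{r(x)}-\frac1{r(y)}\right|\le\frac{C}{\mathcal L(d(x,y))^2}$ for $x,y\in M$.
\end{itemize}
\end{theorem}

In the setting of \cite{DNS14,Bac23} the same method improves (\ref{eq:dns}).

\begin{theorem}\label{thm:nondeg}
Suppose that all leaves of $\F$ are hyperbolic and all singularities are non--degenerate. Then for every $\alpha<2$ there is a constant $C$ such that
$$|\eta(x)-\eta(y)|\le C\,(\log^*d(x,y))^{-\alpha},\qquad x,y\in M .$$
\end{theorem}

The next result shows that the double logarithm is necessary and that no exponent above $2$ is possible. We do not know whether $\alpha=2$ is allowed in Theorem \ref{thm:nondeg}.

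\begin{theorem}\label{thm:sharp}
There is a foliation on a projective surface, with finitely many singularities and hyperbolic leaves, which has a regular point $x$ and points $x_n\to x$ with
$$\eta(x)-\eta(x_n)\ge c\,\mathcal L(d(x,x_n))^{-2}>0 .$$
There is another one, with only linearizable singularities, for which the same holds with $\log^*$ in place of $\mathcal L$.
\end{theorem}

As in \cite{DNS14}, we compare $\eta(x)$ and $\eta(y)$ by moving a large disk from $L_x$ to $L_y$. Two new ingredients replace the local analysis of the singularities. First, $\log r$ is bounded below and has bounded Laplacian along the leaves, whatever the singularities are. This limits its growth. Second, a supersolution of the Gaussian curvature equation, built from $r$, shows that one loses very little by discarding the part of a leaf where $r$ is large. The exponent $2$ is the one familiar from Wolpert's expansion of the hyperbolic metric under the opening of a node \cite{Wol90}.

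These two ingredients occupy Section \ref{sec:prelim}. In Section \ref{sec:main} we derive a general comparison of nearby leaves (\S\ref{par:comp}), deduce Theorems \ref{thm:isolated}--\ref{thm:nondeg} (\S\ref{par:general}, \S\ref{par:nondeg}), and construct the examples (\S\ref{par:examples}). The transport of disks is carried out in an appendix.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ denote positive constants which depend only on $\F$ and the chosen metrics, and in \S\ref{par:nondeg} also on $\alpha$. The hyperbolic metric of a plane domain $\Omega$ is $\lambda_\Omega|d\zeta|$, so $\lambda_\D=2/(1-|\zeta|^2)$. The symbols $\nabla$ and $\Delta$ refer to the hyperbolic metric of $\D$ or of a leaf, while $\nabla_0$ and $\Delta_0$ are Euclidean.

\subsection{Conformal metrics on the leaves}

We cover $M$ by finitely many coordinate balls, such that the coordinates and a holomorphic frame $\mathbf e$ of $T$ are defined near the closure of each ball. Write $Z=X(\mathbf e)$. A holomorphic map $\phi$ into a leaf satisfies locally
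\begin{equation}\label{eq:b}
\phi'=b\,Z(\phi),\qquad b\text{ holomorphic}.
\end{equation}
The \emph{$T$--length} of a path in a leaf is its length in the metric $\|\cdot\|/|X|$.

\begin{lemma}\label{lem:basic}
Let all leaves of $\F$ be hyperbolic.
\begin{itemize}
\item[(a)] Along a path of $T$--length $\Lambda$, the function $|X|$ changes at most by a factor $e^{C\Lambda}$.
\item[(b)] $r\ge c\log^*|X|\ge c$.
\item[(c)] $|\Delta\log r+1|\le C\eta^2$. On an open set where $|\mathbf e|\equiv1$ we have $\Delta\log r=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) holds because $|X|$ is Lipschitz continuous on $M$.

(b) Every point $x$ has distance at least $c$ from the boundary of some coordinate ball which contains it. By Gronwall's inequality the solution of $\dot z=Z(z)$, $z(0)=x$, satisfies $|z(t)-x|\le|Z(x)|(e^{C|t|}-1)$. Hence it exists for all complex $t$ with $|t|<c\log^*|X|(x)$. Now apply the Schwarz lemma.

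(c) For $\phi=\phi_x$ the function $b$ in (\ref{eq:b}) has no zeros, and
\begin{equation}\label{eq:r}
r\circ\phi_x=|b|\,(|\mathbf e|\circ\phi_x)/\lambda_\D .
\end{equation}
Here $\Delta\log\lambda_\D=1$ and $|\Delta_0(\log|\mathbf e|\circ\phi_x)|\le C\|\phi_x'\|^2=C(\eta\circ\phi_x)^2\lambda_\D^2$.
\end{proof}

The next lemma is a variant of the usual Brody argument, cf.~\cite{FS08,DNS14}.

\begin{lemma}\label{lem:brody}
If $E$ is finite and all leaves are hyperbolic, then $\F$ is Brody hyperbolic.
\end{lemma}

\begin{proof}
Otherwise Brody's lemma \cite{Bro78} yields holomorphic maps $f_n$ from larger and larger disks into leaves, which converge locally uniformly to a non--constant map $f:\C\to M$. Near any $\zeta_0\in\C$ write $f_n'=b_nZ(f_n)$. As $f^{-1}(E)$ is discrete, $Z(f)\ne0$ on a small circle about $\zeta_0$. So $b_n$ converges uniformly on this circle, and hence inside it. In the limit $f'=bZ(f)$. If $f(\zeta_0)$ were in $E$, then $f$ would be constant by the uniqueness theorem for differential equations. Thus $f$ maps $\C$ into a leaf, which is impossible.
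\end{proof}

\subsection{Heights and a comparison theorem}

The following notion is modelled on the imaginary part in the upper half--plane, for which both inequalities are equalities.

\begin{definition}
A smooth positive function $Y$ on a hyperbolic Riemann surface is a \emph{height} if
\begin{equation}\label{eq:height}
|\nabla Y|\le Y\qquad\text{and}\qquad Y\Delta Y\le Y^2-|\nabla Y|^2 .
\end{equation}
\end{definition}

Heights are obtained from a gradient estimate of Cheng--Yau type, cf.~\cite{CY75}.

\begin{lemma}\label{lem:height}
Let $v\ge0$ be a smooth function on a hyperbolic Riemann surface with $|\Delta v|\le A$. Then $Y=(\sqrt{v+2}+11A)^2$ is a height.
\end{lemma}

\begin{proof}
We pass to the universal covering and work at $0\in\D$. For $1/2\le s<1$ write $v=h-G$ in $|\zeta|<s$, where $h\ge0$ is harmonic and
$$G(\zeta)=\frac1{2\pi}\iint_{|\xi|<s}\log\left|\frac{s^2-\bar\xi\zeta}{s(\zeta-\xi)}\right|\,\Delta_0v(\xi)\,dA(\xi).$$
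At $\zeta=0$ the kernel equals $\log(s/|\xi|)$ and its gradient has length $1/|\xi|-|\xi|/s^2$. Both are at most $(1-|\xi|^2)/|\xi|$. Since $|\Delta_0v|\le4A(1-|\xi|^2)^{-2}$, the numbers $|G(0)|$ and $|\nabla_0G(0)|$ are bounded by $4A\log\frac1{1-s}$. Together with $|\nabla_0h(0)|\le2h(0)/s$ this gives
$$|\nabla v(0)|=\tfrac12|\nabla_0v(0)|\le\frac{v(0)}s+10A\log\frac1{1-s}.$$
Put $W=v+2$ and choose $s=1-1/W(0)$. Then $v(0)/s\le W(0)$, so
\begin{equation}\label{eq:grad}
|\nabla W|\le W+10A\log W\le W+10A\sqrt W .
\end{equation}
Let $S=\sqrt W+11A$. The function $Y=S^2$ is a concave function of $W$ with derivative $S/\sqrt W\le S$. Hence $|\nabla Y|\le S(S-A)$ and $\Delta Y\le AS$. Therefore
$$|\nabla Y|^2+Y\Delta Y\le S^2\left(S^2-A(S-A)\right)\le Y^2. \qedhere$$
\end{proof}

We recall Yau's form of the Ahlfors--Schwarz lemma \cite{Yau78}: on a hyperbolic domain $\Omega$, every complete smooth conformal metric $\mu|d\zeta|$ of curvature at least $-1$ satisfies $\mu\ge\lambda_\Omega$. It leads to our main tool. For harmonic $Y$ this tool is a case of the relative Schwarz lemma of Buff and Ch\'eritat \cite{BC04}.

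\begin{theorem}\label{thm:trim}
Let $Y$ be a height on $\D$ and $Q>Y(0)$. Then there is a holomorphic map $f:\D\to\D$ with
$$f(0)=0,\qquad Y\circ f<Q,\qquad |f'(0)|\ge1-2Y(0)^2/Q^2 .$$
\end{theorem}

\begin{proof}
Let $\Omega$ be the component of $\{Y<Q\}$ which contains $0$. On $\Omega$ put
$$\theta=\frac{\pi Y}Q,\qquad w=F(\theta):=\log\frac\theta{\sin\theta},\qquad\mu=e^w\lambda_\D .$$
The function $F$ is even and has non--negative Taylor coefficients, so $0\le F'\le\theta F''$. Also $\theta^2F''=e^{2F}-1$. Since $\theta$ satisfies (\ref{eq:height}),
$$\Delta w=F''|\nabla\theta|^2+F'\Delta\theta\le F''|\nabla\theta|^2+F''(\theta^2-|\nabla\theta|^2)=e^{2w}-1 .$$
Thus the curvature $-e^{-2w}(1+\Delta w)$ of $\mu$ is at least $-1$.

A path in $\Omega$ of finite $\mu$--length converges in $\D$, because $\mu\ge\lambda_\D$. Along the path we have $|d\theta|/\sin\theta\le\mu|d\zeta|$, so $\theta$ stays away from $\pi$ and the limit lies in $\Omega$. Hence $\mu$ is complete, and $\lambda_\Omega\le\mu$ by Yau's lemma. A universal covering $f:\D\to\Omega$ with $f(0)=0$ therefore satisfies
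$$|f'(0)|=\frac{\lambda_\D(0)}{\lambda_\Omega(0)}\ge\frac{\sin\theta(0)}{\theta(0)}\ge1-\frac{\pi^2}6\,\frac{Y(0)^2}{Q^2}. \qedhere$$
\end{proof}

\section{Main results and proofs}\label{sec:main}

By Lemma \ref{lem:brody}, the foliations in Theorems \ref{thm:isolated}--\ref{thm:nondeg} are Brody hyperbolic. We assume this property from now on.

\subsection{Comparison of nearby leaves}\label{par:comp}

\begin{theorem}\label{thm:comp}
There is a constant $C_1$ with the following property. Let $Y:M\setminus E\to[1,\infty)$ be a height on every leaf. Let $Q\ge2$ and $R\ge1$ be such that $r\le R$ on $\{Y<Q\}$, and let $\log(1/\delta)\ge C_1R\log Q$. Then
$$\eta(x)-\eta(y)\le\frac{4\,\eta(x)\,Y(x)^2}{Q^2}+C\delta^{1/8}$$
for all $x,y\in M\setminus E$ with $d(x,y)\le\delta$.
\end{theorem}

\begin{proof}
We may assume $2Y(x)<Q$. Let $f$ be the map which Theorem \ref{thm:trim} provides for $Y\circ\phi_x$. Put $s=1-Q^{-2}$ and $\phi(\zeta)=\phi_x(f(s\zeta))$. Then $r\circ\phi\le R$, and the Schwarz--Pick lemma gives
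$$\frac{\|\phi'(\zeta)\|}{|X|(\phi(\zeta))}\le R\,s\,\lambda_\D(s\zeta)\le2RQ^2 .$$
With $\Lambda=3R\log Q$, the right--hand side is at most $e^\Lambda$. The image of each radius has $T$--length at most $R\log\frac{1+s}{1-s}\le\Lambda$. So Proposition \ref{prop:lift} of the appendix applies if $C_1=3C_0$. As $e^{-\Lambda}\le Q^{-2}$, it yields
$$\eta(y)\ge(1-Q^{-2})^2\left(1-2Y(x)^2/Q^2\right)\eta(x)-C\delta^{1/8}. \qedhere$$
\end{proof}

\subsection{Arbitrary singularities}\label{par:general}

By Lemma \ref{lem:basic} there are constants $c_1\in(0,1]$ and $A$ such that $v=\log(r/c_1)$ satisfies $v\ge0$ and $|\Delta v|\le A$ on all leaves. Let $Y$ be the height of Lemma \ref{lem:height}. Then
\begin{equation}\label{eq:Yv}
v\le Y\le2v+C .
\end{equation}
For small $\delta$ we can use Theorem \ref{thm:comp} with $Q=\mathcal L(\delta)/2$ and $R=e^Q$, because $\log(1/\delta)\sim e^{2Q}$. We obtain
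\begin{equation}\label{eq:key}
\eta(x)-\eta(y)\le C\,\eta(x)\,\frac{\log^2(e+r(x))}{\mathcal L(\delta)^2}+C\delta^{1/8}
\end{equation}
for $x,y\in M\setminus E$ with $d(x,y)\le\delta$. Since $\eta$ is bounded, this holds for all $\delta>0$. We also need the \L ojasiewicz inequality: there is $N\ge1$ such that
\begin{equation}\label{eq:loj}
c\,d(x,E)^N\le|X|(x)\le C\,d(x,E),\qquad x\in M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By (\ref{eq:loj}) we have $r(x)\le C\,d(x,E)^{-N}$, so (a) follows from (\ref{eq:key}).

By (a) and Lemma \ref{lem:basic}(b), the function $1/r$ is continuous on $M$. To prove (b), let $\delta=d(x,y)$ be small, $\mathcal L=\mathcal L(\delta)$ and $r(y)\le r(x)$. We may assume $r(y)\le\mathcal L^2$. If $r(x)>\mathcal L^2$, we replace $x$ by a point with $r=\mathcal L^2$ on a shortest path from $x$ to $y$. This changes $1/r(x)$ by at most $\mathcal L^{-2}$. Hence we may also assume $r(x)\le\mathcal L^2$, with $d(x,y)\le\delta$.

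Lemma \ref{lem:basic}(b) now shows that $|X|(x)\ge e^{-C\mathcal L^2}\ge\delta^{1/16}$. Moreover, $\eta(y)\le r(y)|X|(x)+C\mathcal L^2\delta$. Dividing (\ref{eq:key}) by $|X|(x)$, we get
$$r(x)-r(y)\le C\,r(x)\,\frac{\log^2(e+r(x))}{\mathcal L^2}\le\frac{r(x)}2 .$$
Therefore
$$\frac1{r(y)}-\frac1{r(x)}\le\frac C{\mathcal L^2}\,\frac{\log^2(e+r(x))}{r(x)}\le\frac C{\mathcal L^2}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
We claim that
\begin{equation}\label{eq:decay}
\eta\le C\,r^{-\gamma},\qquad\gamma=1/(6N).
\end{equation}
Let $D=\phi_x(\{|\zeta|\le1/2\})$. Since $|\nabla\log Y|\le1$, we have $Y\ge Y(x)/3$ on $D$. By (\ref{eq:Yv}) this implies $r\ge c\,r(x)^{1/6}$, and thus $|X|=\eta/r\le C\,r(x)^{-1/6}$ on $D$. By (\ref{eq:loj}) every point of $D$ lies within distance $C\,r(x)^{-\gamma}$ of $E$. If $r(x)$ is large, the connected set $D$ lies within this distance of a single point of the finite set $E$, and Cauchy's estimate gives (\ref{eq:decay}). For the remaining $x$ the claim holds because $\eta$ is bounded.

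From (\ref{eq:decay}) and $\eta=r|X|$ we get $\eta^{1+\gamma}\le C|X|^\gamma$. This is the second assertion, with $\beta=\gamma/(1+\gamma)$. Further, $\eta\log^2(e+r)$ is bounded by (\ref{eq:decay}). So (\ref{eq:key}) gives the first assertion on $M\setminus E$, and then on $M$ by continuity.
\end{proof}

\subsection{Non--degenerate singularities}\label{par:nondeg}

Now let all singularities be non--degenerate, so that $E$ is finite. Since $\eta$ does not depend on the metric on $T$, we may suppose that $|\mathbf e|\equiv1$ near each singular point. We use coordinates $z$ centered at such a point and put $h=\log(1/|z|)$. In a small ball $B$ we have $h\ge1$ and $c|z|\le|Z(z)|\le C|z|$. Part (a) of the next lemma is known, see \cite{LM04,DNS14,Bac23}.

\begin{lemma}\label{lem:convex}
\begin{itemize}
\item[(a)] $c\,h\le r\le C\,h$ near each singular point.
\item[(b)] $\limsup_{x\to E}|\nabla\log r|(x)\le1$.
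\end{itemize}
\end{lemma}

\begin{proof}
(a) The lower bound is Lemma \ref{lem:basic}(b). Along a solution of $\dot z=Z(z)$ in $B$, differentiation with respect to the complex time $t$ gives
$$|\nabla_0h|=\frac{|\langle Z,z\rangle|}{|z|^2}\le C,\qquad-\Delta_0h=2\left(\frac{|Z|^2}{|z|^2}-|\nabla_0h|^2\right)\ge0 .$$
Hence $h^2\Delta_0\log(1/h)=|\nabla_0h|^2-h\Delta_0h\ge|Z|^2/|z|^2\ge c$. So the metric $|dt|/h$ has curvature at most $-c$. If $x$ is close to the singular point, then $\phi_x$ maps a disk of fixed radius into $B$, because $\eta$ is bounded. Ahlfors' lemma \cite{Ahl38} on this disk gives $r(x)\le C\,h(x)$.

(b) Let $x_n$ tend to the singular point. Put $N_n=h(x_n)$ and $\phi_n=\phi_{x_n}$. By (a) we have $|\nabla\log h|=r|\nabla_0h|/h\le C$ near the singular point. Hence $\phi_n$ tends to this point locally uniformly in $\D$, and a subsequence of $(h\circ\phi_n)/N_n$ converges locally uniformly to a function $H>0$.

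Write $\phi_n'=b_nZ(\phi_n)$, and define $\tau_n$ by $\tau_n'=b_n/N_n$, $\tau_n(0)=0$. By (\ref{eq:r}) and (a), a subsequence of $\tau_n$ converges to a holomorphic function $\tau$ on $\D$ with
\begin{equation}\label{eq:tau}
c\,H\lambda_\D\le|\tau'|\le C\,H\lambda_\D .
\end{equation}

We show that $H$ is locally a concave function of the coordinate $\tau$. Let $P$ be the linear part of $Z$, and let $z(t)$ be the solution with $z(0)=p$. For $|t|\le c\,h(p)$, Gronwall's inequality gives
$$|z(t)-e^{tP}p|\le C|p|^2e^{C|t|},\qquad |e^{tP}p|\ge|p|e^{-C|t|}.$$
Let $p_j$ be the components of $p$ in the generalized eigenspaces of $P$, with eigenvalues $\nu_j$. If $c$ and $|p|$ are small, it follows that
$$h(z(t))=\min_j\left(\log\frac1{|p_j|}-\operatorname{Re}(\nu_jt)\right)+O(\log(2+|t|)).$$
We apply this with $p=\phi_n(\zeta_0)$ and $t=N_n(\tau_n(\zeta)-\tau_n(\zeta_0))$, where $\zeta$ is close to $\zeta_0$. After division by $N_n$ the error tends to zero. Thus $H\circ\tau^{-1}$ is locally a limit of concave functions.

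Next, join two given points of $\D$ by a smooth arc, and let $m$ be the minimum of $H$ on it. The closed set $\{H\ge m\}$ is locally convex in the coordinate $\tau$. On this set $|d\tau|\ge cm\lambda_\D|d\zeta|$ by (\ref{eq:tau}). Hence the set contains a path of least $|d\tau|$--length between the two points. By local convexity, $\tau$ maps this path injectively onto a straight segment. So $\tau$ is univalent and $\tau(\D)$ is convex. The classical coefficient bound for convex maps gives $|\tau''(0)|\le2|\tau'(0)|$. By (\ref{eq:r}), along our subsequence,
$$|\nabla\log r|(x_n)=\frac12\left|\frac{\tau_n''(0)}{\tau_n'(0)}\right|\longrightarrow\frac12\left|\frac{\tau''(0)}{\tau'(0)}\right|\le1. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Choose $\kappa\in(0,1)$ with $2\kappa^2\ge\alpha$, and $\varepsilon>0$ with $\kappa(1+2\varepsilon)\le1$. We claim that $Y=(r+K)^\kappa$ is a height on all leaves if $K\ge1$ is large. With $p=r/(r+K)$ and $g=|\nabla\log r|^2$, the conditions (\ref{eq:height}) read
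\begin{equation}\label{eq:check}
\kappa^2p^2g\le1,\qquad\kappa p\,\bigl(\Delta\log r+(1-p+2\kappa p)\,g\bigr)\le1 .
\end{equation}
By Lemmas \ref{lem:basic}(c) and \ref{lem:convex}(b), there is a neighborhood of $E$ on which $\Delta\log r=-1$ and $g\le1+\varepsilon$. There (\ref{eq:check}) holds for every $K$. Outside this neighborhood $r$ and $\Delta\log r$ are bounded, and so is $g$ by (\ref{eq:grad}). Since $p\le r/K$, the claim follows.

For small $\delta$ we apply Theorem \ref{thm:comp} with $R=(\log(1/\delta))^\kappa$ and $Q=R^\kappa$. By Lemma \ref{lem:convex}(a), the function $\eta Y^2\le C|X|r^3$ is bounded. Hence $|\eta(x)-\eta(y)|\le C(\log(1/\delta))^{-2\kappa^2}$ whenever $d(x,y)\le\delta$. This holds on $M\setminus E$, and then on $M$ by continuity.
\end{proof}

\subsection{Examples and proof of Theorem \ref{thm:sharp}}\label{par:examples}

Let $S$ be the compact Riemann surface of genus two given by $w^2=t^6-1$. The function $t$ on $S$ is ramified exactly where $t^6=1$. Let $M=S\times S$, and denote this function by $t$ on the first factor and by $u$ on the second. Since $M$ contains no entire curves, every foliation on $M$ has only hyperbolic leaves. Fix $o\in S$ with $t(o)=0$. Then $(t,u)$ are local coordinates at $x=(o,o)$.

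\begin{example}
The exponent $\beta$ in Theorem \ref{thm:isolated} depends on the foliation. Indeed, consider the foliation with first integral $u^2-t^m$, $m\ge2$, which is singular at $x$. The disk $\zeta\mapsto(\varepsilon^{2/m}\zeta,\varepsilon\sqrt{1+\zeta^m})$ lies in a leaf. Hence $\eta(0,\varepsilon)\ge c\,\varepsilon^{2/m}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let
$$k(t)=e^t\qquad\text{or}\qquad k(t)=1+t/2 .$$
Let $\F$ be the foliation with isolated singularities defined by the closed meromorphic form $du/u-(k'/k)\,dt$. The polar set of this form is invariant. So is the open set $M'=S^*\times\{u\ne\infty\}$, where $S^*=\{t\ne\infty,\ k(t)\ne0\}$. On $M'$ the function $I=u/k(t)$ is a holomorphic first integral, and its critical points are given by $t^6=u^6=1$. Hence the components of $\{I=\varepsilon\}$ are leaves for small $\varepsilon\ge0$. In particular $L_x=S^*\times\{o\}$.

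For $k=e^t$ the leaf $L_x$ ends in two saddle--nodes. For $k=1+t/2$ all singularities are linearizable. Indeed, the critical points of $I$ in $M'$ are Morse points, and at the other singularities $I=z_1^{\pm1}z_2^{\pm1}$ in suitable coordinates.

Let $x_\varepsilon$ be the point with coordinates $(0,\varepsilon)$, and define $t_\varepsilon>0$ by $\varepsilon k(t_\varepsilon)=1$. We shall prove that
\begin{equation}\label{eq:lower}
\eta(x_\varepsilon)\le\eta(x)\left(1-c\,(\log t_\varepsilon)^{-2}\right)
\end{equation}
for small $\varepsilon>0$. This implies the theorem, since $d(x,x_\varepsilon)$ is comparable to $\varepsilon$, while $t_\varepsilon=\log(1/\varepsilon)$ in the first case and $t_\varepsilon=2/\varepsilon-2$ in the second.

Let $\D^*=\D\setminus\{0\}$, and let $\pi:\D^*\to S^*$ be the covering associated with a cusp at which $t=\infty$. Then $t\circ\pi$ has a simple pole at $0$. So there is a point $q_\varepsilon$, of modulus comparable to $1/t_\varepsilon$, at which $\varepsilon^6k(t\circ\pi)^6-1$ has a simple zero.

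Fix $q\in\pi^{-1}(o)$. The first component of $\phi_{x_\varepsilon}$ lifts to a map $F:\D\to\D^*$ with $F(0)=q$. On $L_{x_\varepsilon}$ the function $\varepsilon^6k(t)^6-1=u^6-1$ is the square of a holomorphic function. Hence all zeros of $F-q_\varepsilon$ have even order, and
$$G=\sqrt{\frac{F-q_\varepsilon}{1+|q_\varepsilon|}}$$
is a holomorphic map from $\D$ to $\Omega=\D\setminus\{\pm a\}$, where $a^2=-q_\varepsilon/(1+|q_\varepsilon|)$.

Let $\rho=2|a|$ and $A_s=\{\rho^2/s<|z|<s\}$ for $s>1$. On the circle $|z|=\rho$ we have, for small $\varepsilon$,
$$\lambda_{A_s}=\frac\pi{2\rho\log(s/\rho)}\le\frac c\rho\le\lambda_{\C\setminus\{\pm a\}}\le\lambda_\Omega .$$
Also $\lambda_\Omega\to\infty$ as $|z|\to1$. Both metrics have curvature $-1$, so $\log(\lambda_{A_s}/\lambda_\Omega)$ has no positive maximum in $\rho<|z|<1$. Letting $s\to1$, we find in this annulus
$$\lambda_\Omega(z)\ge\frac\vartheta{\sin\vartheta}\,\lambda_{\D^*}(z),\qquad\vartheta=\frac{\pi\log|z|}{2\log\rho}.$$
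At $z=G(0)$ the number $\vartheta$ is comparable to $1/\log t_\varepsilon$. Since $z\mapsto z^2$ is a local isometry of $\D^*$, the Schwarz lemma gives
$$2\ge\lambda_\Omega(G(0))|G'(0)|\ge\left(1+\frac c{\log^2t_\varepsilon}\right)\left(1-\frac C{t_\varepsilon}\right)\lambda_{\D^*}(q)|F'(0)| .$$
Finally, $\lambda_{\D^*}(q)|F'(0)|$ is the length of the first component of $\phi_{x_\varepsilon}'(0)$ in the Poincar\'e metric of $S^*\simeq L_x$. It therefore equals $2(1+O(\varepsilon))\,\eta(x_\varepsilon)/\eta(x)$. This proves (\ref{eq:lower}).
\end{proof}

\section{Appendix: Moving a disk to a nearby leaf}

In \cite{DNS14} disks are moved by orthogonal projection. We use an ordinary differential equation instead, which needs no information about $E$.

\begin{proposition}\label{prop:lift}
Let $\F$ be Brody hyperbolic. There is a constant $C_0$ with the following property. Let $\Lambda\ge1$, and let $\phi:\D\to L_x$ be holomorphic with $\phi(0)=x$. Suppose that $\|\phi'\|\le e^\Lambda\,|X|\circ\phi$ and that the image of every radius has $T$--length at most $\Lambda$. If $y\in M\setminus E$ and $d(x,y)\le\delta\le e^{-C_0\Lambda}$, then
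$$2\eta(y)\ge(1-e^{-\Lambda})\|\phi'(0)\|-C\delta^{1/8}.$$
\end{proposition}

\begin{proof}
We take $C_0$ so large that each factor $Ce^{C\Lambda}$ below is at most $\delta^{-1/8}$. Put $s=1-e^{-\Lambda}$ and $\tau=\delta^{1/4}$. If $|X|(y)\le\tau$, then $\|\phi'(0)\|\le Ce^\Lambda\tau\le\delta^{1/8}$ and we are done. So let $|X|(y)>\tau$.

Embed $M$ isometrically in some $\R^n$, and embed the real Euclidean bundle $T$ isometrically in a trivial bundle $M\times\R^m$. Let $e_1,\dots,e_m$ be the orthogonal projections of the standard basis to $T$. The smooth vector fields $V_j=X(e_j)$ are tangent to the leaves and vanish on $E$. We extend them, and also the complex structure $J$ of $M$, to smooth compactly supported vector and matrix functions on $\R^n$. Then
$$d\phi=\sum_jV_j(\phi)\,\omega_j,\qquad\omega_j=\langle X^{-1}d\phi,\,e_j\circ\phi\rangle .$$
On $|\zeta|\le s$ the real one--forms $\omega_j$ and their first derivatives are bounded by $Ce^{2\Lambda}$. Indeed, $\phi$ maps the disk of radius $ce^{-\Lambda}$ about $\zeta$ into one coordinate ball. There the function $b$ in (\ref{eq:b}) is bounded by $Ce^\Lambda$, and Cauchy's estimate applies.

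For $0\le t\le1$ and $|\zeta|\le s$, let $c_j(t,\zeta)$ be the value of $\omega_j$ at the point $t\zeta$ on the vector $\zeta$. By hypothesis $\int_0^1(\sum_jc_j^2)^{1/2}dt\le\Lambda$. For $p\in M$ let $\sigma_p(t,\zeta)$ solve
$$\partial_t\sigma_p=\sum_jc_j(t,\zeta)\,V_j(\sigma_p),\qquad\sigma_p(0,\zeta)=p .$$
Then $\sigma_x(t,\zeta)=\phi(t\zeta)$. The curve $\sigma_y(\cdot,\zeta)$ stays in $L_y$ and has $T$--length at most $\Lambda$. Thus $\psi=\sigma_y(1,\cdot)$ is a smooth map into $L_y$ with $\psi(0)=y$, and Lemma \ref{lem:basic}(a), (b) give
\begin{equation}\label{eq:etalower}
\eta\circ\psi\ge c\,|X|\circ\psi\ge c\,e^{-C\Lambda}\tau .
\end{equation}

The real differential $D_p$ of $\sigma_p$ with respect to $\zeta$ satisfies
$$\partial_tD_p=\sum_jc_j\,DV_j(\sigma_p)D_p+\sum_jV_j(\sigma_p)\otimes d_\zeta c_j,\qquad D_p|_{t=0}=0 .$$
We apply Gronwall's inequality in turn to $\sigma_y-\sigma_x$, to $D_x$ and to $D_y-D_x$. This yields
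\begin{equation}\label{eq:close}
|\psi-\phi|+|d\psi-d\phi|\le Ce^{C\Lambda}\delta\qquad\text{for }|\zeta|\le s .
\end{equation}
Since $\phi$ satisfies the Cauchy--Riemann equation $\partial_1\phi+J(\phi)\partial_2\phi=0$, it follows that $|\partial_1\psi+J(\psi)\partial_2\psi|\le Ce^{C\Lambda}\delta$.

Now write $\psi(s\zeta)=\phi_y(g(\zeta))$ with a smooth map $g:\D\to\D$, $g(0)=0$. As $\|\phi_y'\|\ge2\,\eta\circ\phi_y$, we obtain from (\ref{eq:etalower}) that
$$|g_{\bar\zeta}|\le Ce^{C\Lambda}\delta/\tau\le\tau^2 .$$
The Cauchy transform $k$ of $g_{\bar\zeta}$ over $\D$ therefore satisfies $|k|\le2\tau^2$. The function $g-k+k(0)$ is holomorphic, vanishes at $0$, and is bounded by $1+4\tau^2$. By the Schwarz lemma, $|g(\tau)|\le\tau+8\tau^2$.

Since $\eta$ is bounded, Cauchy's estimate shows that every holomorphic map $\chi$ from $\D$ into a leaf satisfies $|\chi(\zeta)-\chi(0)-d\chi_0(\zeta)|\le C|\zeta|^2$ in $\R^n$. We use this for $\phi$ and for $\phi_y$. Together with (\ref{eq:close}) it gives
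$$s\tau\|\phi'(0)\|\le|\phi(s\tau)-x|+C\tau^2\le|\phi_y(g(\tau))-y|+C\tau^2\le2\tau\,\eta(y)+C\tau^2 .$$
Division by $\tau$ completes the proof.
\end{proof}

\end{document}
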